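# Dynamic scaling in the square plaquette model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the Glauber dynamics of the square plaquette model obeys scaling laws on the time scale $e^{3\beta}$ and the length scale $e^{\beta}$. We prove that the equilibrium dynamics on $\mathbb Z^2$ has a limit on these scales, and we identify it. This establishes the predicted scaling of the two-point and four-point functions and disproves the product form proposed for the latter. The main tool is an approximation by integrals of the parity of a two-parameter Poisson process.

*Keywords:* Dirichlet form; Glauber dynamics; plaquette model; Poisson process; weak convergence

## 1. Introduction

The square plaquette model is the system of spins $\sigma_y=\pm1$, $y\in\mathbb Z^2$, with formal Hamiltonian
$$H(\sigma)=-\tfrac12\sum_y\sigma_y\sigma_{y+e_1}\sigma_{y+e_2}\sigma_{y+e_1+e_2}.$$
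A unit square, or plaquette, is a *defect* if the product of its four spins is $-1$. At inverse temperature $\beta$ the defects are independent and have density $q=\varepsilon/(1+\varepsilon)$, where $\varepsilon=e^{-\beta}$. In the Glauber dynamics, each spin is resampled at rate one from its conditional law. An isolated defect is then almost frozen. Two defects sharing an edge form a *dimer*, which moves freely along a line. Because these constraints arise without disorder, the model is a standard example in the theory of glasses (see Garrahan [7]).

For the stationary dynamics, put
$$C_\beta(t)=\mathbb E[\sigma_0(0)\sigma_0(t)],\qquad \Gamma_\beta(i,t)=\operatorname{Cov}\big(\sigma_0(0)\sigma_0(t),\ \sigma_{(i,0)}(0)\sigma_{(i,0)}(t)\big).$$
On the basis of simulations and heuristic arguments, Jack, Berthier and Garrahan [8, Section III] state the scaling laws
$$C_\beta(t)\approx f_1(\varepsilon^3t),\qquad \frac{\Gamma_\beta(i,t)}{1-C_\beta(t)^2}\approx f_{2b}(\varepsilon^3t)f_{2c}(\varepsilon i)\quad(t\gg\varepsilon^{-2}).\tag{1.1}$$
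They attribute the first to earlier work.

Rigorous results are more recent. Chleboun, Faggionato, Martinelli and Toninelli [3] proved spatial mixing and estimated the static length scales. Chleboun and Smith [4, 5] studied the dynamics in a box of side $e^{\beta/2}$. They found the relaxation times for plus and periodic boundary conditions up to powers of $\beta$, and proved cutoff in the periodic case. Such a box is much smaller than the length $e^\beta$ in (1.1). For the related triangular model, Bartholdi, Hartarsky and Mitrofanov [2] obtained bounds in infinite volume. We know of no published proof even that $e^{3\beta}$ is the order of the decay time of $C_\beta$.

Our approach comes from another subject. Stroock [14] approximated Brownian motion by integrals of $(-1)^N$, with $N$ a Poisson process, and Bardina and Jolis [1] treated the Brownian sheet. Li and Dai [10] integrated a non-separable kernel against the parity of a two-parameter Poisson process to approximate a one-parameter process. Their estimates rest on the fact that, in a product of parities, only the region covered an odd number of times matters:
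$$\mathbb E\big[(-1)^{N(R)}(-1)^{N(R')}\big]=e^{-2|R\oplus R'|}.\tag{1.2}$$
Here $\oplus$ denotes symmetric difference.

The plaquette model is a parity field of the same kind, since the product of the spins at the corners of a rectangle is the parity of the number of defects inside. We use integrals of parities to turn a function of the model at one temperature into a regular function that can be evaluated at all lower temperatures.

In this way we determine the limit of the dynamics on the scales in (1.1). The first law holds, and $f_1$ is the square of a correlation function of a particle system on $\mathbb R\times\mathbb Z$. The four-point function also converges, but its limit is not a product. The limit includes a mechanism absent from the one-dimensional picture in [8]: a dimer can change its line when it passes a defect. We also obtain a dynamical version of the Gaussian limits in [1, 10].

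Section 2 defines the limit and states the theorems. Section 3 contains the approximation by parity integrals, and Section 4 proves convergence of the Dirichlet forms. The limit law and its consequences are derived in Section 5.

## 2. Preliminaries

Label each plaquette by its lower left corner. Let $\eta$ be the set of defects and $B_y$ the set of four plaquettes containing the site $y$. Two plaquettes are *neighbours* if they share a site, and a defect is *isolated* if no neighbour is a defect.

The Gibbs measure $\mu$ is unique [3, Theorem 1]. Under $\mu$, the spins on the two axes are independent uniform signs, independent of $\eta$. Flipping a whole row or column of spins preserves $\eta$, $\mu$ and the dynamics.

Flipping the spin at $y$ replaces $\eta$ by $\eta\oplus B_y$. Let $c_y$ be the rate of this flip. Under the measure $c_y\mu$, the defects outside $B_y$ are independent with density $q$, and a given pattern of $n$ defects in $B_y$ has mass
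$$(1-q)^4\big(\varepsilon^{-n}+\varepsilon^{n-4}\big)^{-1}.\tag{2.1}$$
Let $P_t$ be the semigroup of the dynamics accelerated by $\varepsilon^{-3}$. Its Dirichlet form is
$$D(f)=\frac1{2\varepsilon^3}\sum_y\mathbb E[c_y(\nabla_yf)^2],\qquad \nabla_yf(\sigma)=f(\sigma^y)-f(\sigma).$$
Local functions are a core for $D$ [11, Chapters I and IV].

For finite $A\subset\mathbb Z^2$, write $\sigma_A=\prod_{y\in A}\sigma_y$. A function is of *type* $A$ if it has the form $f=\sigma_A\hat f(\eta)$. Equivalently, it transforms like $\sigma_A$ under flips of rows and columns. Thus $P_t$ preserves types, and we put $P_t^A\hat f=\sigma_AP_t(\sigma_A\hat f)$.

Let $\Omega$ be the space of locally finite subsets of $\mathbb R\times\mathbb Z$. Let $\pi$ be the law of a Poisson process $\omega$ with unit intensity on each row.

**Definition 2.1.** A finite set $S\subset\mathbb R\times\mathbb Z$ is *even* if every horizontal and every vertical line contains an even number of its points. In that case
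$$R(S)=\bigoplus_{(u,j)\in S}[u,\infty)\times\{j,j+1,\dots\}$$
is bounded, and we put $\chi_S(\omega)=(-1)^{|\omega\cap R(S)|}$. The points of $S$ are the *corners* of $\chi_S$. A *cylinder function* is a finite linear combination of such functions.

Cylinder functions are defined on all of $\Omega$ and are dense in $L^2(\pi)$. For even $S\subset\mathbb Z^2$ we have $\sigma_S=\chi_S(\eta)$.

The dimer at position $x$ in *lane* $j$ is $d_{x,j}=\{(x,j-1),(x,j)\}$. For any finite $S$, put $\kappa_j^S(x)=(-1)^{\#\{u\le x:\,(u,j)\in S\}}$. If $S$ is even, then
$$\chi_S(\omega\oplus d_{x,j})=\chi_S(\omega)\kappa_j^S(x).\tag{2.2}$$
The abscissae of the points of $\omega$ in the four rows $j-2,\dots,j+1$ cut $\mathbb R$ into intervals, called the *gaps* of lane $j$. Let $\mathcal K$ be the Hilbert space of functions $\Xi(\omega,j,x)$ with
$$\|\Xi\|^2=\frac12\,\mathbb E\sum_j\int\Xi(\omega,j,x)^2\,dx.$$

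**Definition 2.2.** Let $A\subset\mathbb R$ be finite. For a function $F$ on $\Omega$, put
$$F[j,x]=\kappa_j^{A\times\{0\}}(x)F(\omega\oplus d_{x,j}),\qquad \partial^AF(\omega,j,x)=\frac{F[j,b]-F[j,a]}{b-a},$$
where $(a,b)$ is the gap of lane $j$ containing $x$. Let $H_A$ be the closure in $L^2(\pi)\times\mathcal K$ of the pairs $(F,\partial^AF)$ with $F$ a cylinder function. Define
$$\mathcal E_A(U)=\inf\{\|\Xi\|^2:(U,\Xi)\in H_A\}.$$

The gap $I$ containing a fixed point satisfies $\mathbb E|I|^{-1}=4$. Hence (2.2) shows that $\partial^AF\in\mathcal K$ for cylinder functions. The map taking $U$ to the minimizing $\Xi$ is a closed linear operator. So $\mathcal E_A$ is a closed, densely defined quadratic form; it is the regular part of $\|\partial^AF\|^2$ in the sense of Simon [13]. Let $T_t^A$ be its semigroup.

These semigroups describe one stochastic process. Fix a finite set $X\subset\mathbb R$, and add independent uniform signs $\varsigma_u$, $u\in X$. For $F=\sum_{A\subset X}\varsigma_AF_A$, the quantity $\sum_A\|\partial^AF_A\|^2$ is a weighted mean of squared differences of values of $F$. It therefore decreases when $F$ is composed with a contraction of $\mathbb R$, and this property passes to $\sum_A\mathcal E_A(F_A)$. By the Beurling–Deny criterion [6, Theorem 1.4.1], the latter form has a Markov semigroup, which preserves constants.

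Run this Markov process in equilibrium and put $\alpha(u,t)=\varsigma_u(0)\varsigma_u(t)$. For $0=t_0\le\dots\le t_n$,
$$\mathbb E\prod_{r=1}^n\prod_{u\in A_r}\alpha(u,t_{r-1})\alpha(u,t_r)=\big\langle1,T^{A_1}_{t_1-t_0}\cdots T^{A_n}_{t_n-t_{n-1}}1\big\rangle.\tag{2.3}$$
These moments do not depend on $X$, so they define a field $\alpha$ on $\mathbb R\times[0,\infty)$.

We can now state our results. All limits are taken as $\beta\to\infty$. Put
$$y_\varepsilon(u,v)=(\lceil u/\varepsilon\rceil,\lceil v/\varepsilon\rceil),\qquad a_\varepsilon(u,v,t)=\sigma_{y_\varepsilon(u,v)}(0)\,\sigma_{y_\varepsilon(u,v)}(t\varepsilon^{-3}).$$

**Theorem 2.1.** *Let $\alpha^v$ and $\tilde\alpha^u$, $u,v\in\mathbb R$, be independent copies of $\alpha$. The finite-dimensional distributions of $a_\varepsilon(u,v,t)$ converge to those of $\alpha^v(u,t)\,\tilde\alpha^u(v,t)$.*

**Theorem 2.2.** *Let $\phi(t)=\mathbb E\alpha(0,t)$ and $\phi_2(u,t)=\mathbb E[\alpha(0,t)\alpha(u,t)]$.*

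(i) *Uniformly in $t\ge0$, $C_\beta(te^{3\beta})\to\phi(t)^2$. The function $\phi$ is completely monotone, $\phi(t)\ge e^{-8t}$ and $\int_0^\infty\phi(t)\,dt\le\frac12$.*

(ii) *For $u,t>0$,*
$$\Gamma_\beta(\lceil ue^\beta\rceil,te^{3\beta})\to\phi(t)^2\big(\phi_2(u,t)-\phi(t)^2\big).$$
*The limit is not the product of a function of $u$ and a function of $t$.*

**Theorem 2.3.** *For $\psi\in L^2(\mathbb R^2)$, let*
$$M_\varepsilon(t,\psi)=\frac1\varepsilon\iint\psi(u,v)\,\sigma_{y_\varepsilon(u,v)}(t\varepsilon^{-3})\,du\,dv.$$
*The finite-dimensional distributions of $M_\varepsilon$ converge to those of the centered Gaussian field with covariance $\phi(|t-s|)^2\langle\psi,\psi'\rangle$.*

**Remark 2.1.** Definition 2.2 can be pictured as follows. A particle in row $j-1$ or $j$ absorbs a dimer of lane $j$ and moves to the other row. A particle in row $j+1$ cannot absorb it. However, the three resulting defects can also be read as a dimer of lane $j+1$ and a particle in row $j-1$, so the dimer may change lanes. This is why four rows enter the definition of a gap. Configurations containing such a triple are $\pi$-null, and the infimum in $\mathcal E_A$ optimizes over the values taken there.

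Some further notation is needed for the proofs. Fix finitely many horizontal and vertical lines in $\mathbb R^2$, called *strips* and numbered $k=1,\dots,m$. For the horizontal strip at height $v$, we renumber the lattice rows so that $\lceil v/\varepsilon\rceil$ becomes row $0$, and put $\omega^k_\varepsilon=\{(\varepsilon i,j):(i,j)\in\eta\}$. For a vertical strip, we first exchange the coordinates. The processes $\omega_\varepsilon^k$ converge jointly in law to independent Poisson processes.

A cylinder function on $\Omega^m$ is a finite sum of products of cylinder functions of the separate variables. Its lattice version is $G_\varepsilon(\eta)=G(\omega^1_\varepsilon,\dots,\omega^m_\varepsilon)$. The lattice form of (1.2) is
$$\mathbb E\big[(-1)^{|\eta\cap R|}(-1)^{|\eta\cap R'|}\big]=(1-2q)^{|R\oplus R'|}.\tag{2.4}$$
Regions belonging to different strips share $O(1)$ plaquettes, so (2.4) gives $\|G_\varepsilon\|\to\|G\|$.

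Following Kuwae and Shioya [9], we say that an $L^2$-bounded family $w_\varepsilon(\eta)$ converges *weakly* to $U\in L^2(\pi^m)$ if $\langle w_\varepsilon,G_\varepsilon\rangle\to\langle U,G\rangle$ for all cylinder $G$. The convergence is *strong* if also $\|w_\varepsilon\|\to\|U\|$. Approximation by cylinder functions gives the usual properties. Bounded families have weak limit points, the norm is weakly lower semicontinuous, and the inner product of a weakly and a strongly convergent family converges.

If $A$ is a set of crossing points of the strips, we also write $A$ for its image under $y_\varepsilon$. Let $A^k\subset\mathbb R$ be the set of positions of its points along strip $k$. Let $\mathcal E$ be the form of the semigroup $\bigotimes_kT_t^{A^k}$. It is the sum of the forms $\mathcal E_{A^k}$ acting on the separate variables.

For $f$ of type $A$, define, in the coordinates of strip $k$,
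$$f[j,i]=\kappa_j^A(i)\hat f(\eta\oplus d_{i,j}),\qquad \partial^k_{i,j}f=f[j,i]-f[j,i-1].$$
We write $f_\varepsilon\rightharpoonup(U,\Xi^1,\dots,\Xi^m)$ if $\hat f_\varepsilon\to U$ weakly and
$$\sum_i\varphi(\varepsilon i)\,\mathbb E[G_\varepsilon\,\partial^k_{i,j}f_\varepsilon]\to\int\varphi(x)\,\mathbb E[G\,\Xi^k(\cdot,j,x)]\,dx\tag{2.5}$$
for all $k,j$, all cylinder $G$ and all $\varphi\in C_c(\mathbb R)$. Here $\Xi^k$ belongs to $\mathcal K$ with $\pi^m$ in place of $\pi$. A family of local functions is *admissible* if $\|f_\varepsilon\|_\infty$ and $D(f_\varepsilon)$ are bounded.

## 3. Approximation by parity integrals

In this section there is one horizontal strip, and a finite set $A\subset\mathbb R$ is identified with the corresponding sites of row $0$.

A *parity integral of level* $b\in\{1,2,\dots\}$ is a finite linear combination of functions
$$F_b=\int_0^r\chi_{(A\times\{0,b\})\oplus S^\theta}\,d\theta.\tag{3.1}$$
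Here $S^\theta$ is the translate of $S$ by $(\theta,0)$, and $(A\times\{0,b\})\oplus S$ is required to be even. For the function (3.1), formula (2.2) gives
$$F_b[j,x]=\kappa_j^{A\times\{b\}}(x)\int_0^r\chi_{(A\times\{0,b\})\oplus S^\theta}(\omega)\,\kappa^S_j(x-\theta)\,d\theta.\tag{3.2}$$
The integral is the convolution of a bounded function with a step function. Hence $F_b[j,\cdot]$ is Lipschitz, apart from sign changes at the points of $A$ when $j=b$. Let $F_b'(\omega,j,x)$ be its derivative. It is bounded, has bounded support in $(j,x)$, and is locally constant near almost every $(\omega,x)$.

For a finite sum $F=\sum_bF_b$ of parity integrals of distinct levels, put
$$F'=\sum_bF_b',\qquad F^*=\sum_b\mathbf 1_{\{j=b\}}F_b',\qquad m_b=\sup_\Omega|F_b|.$$

**Proposition 3.1.** *Along a sequence $\varepsilon\to0$, let $f_\varepsilon$ be admissible and of type $A$, with $|f_\varepsilon|\le M$ and $f_\varepsilon\rightharpoonup(U,\Xi)$. For every $\delta>0$ there is a sum $F=\sum_bF_b$ such that*
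$$\|F-U\|+\|F'-\Xi\|+\|F^*\|\le\delta,\tag{3.3}$$
$$\sum_bm_b\le M,\qquad\max_bm_b\le\delta.\tag{3.4}$$
*Moreover, $\mathcal E_A(U)\le\|\Xi\|^2$.*

The proof uses a comparison between $D$ and the motion of an added dimer.

**Lemma 3.1.** *For a function $f$ of any type,*
$$\frac1{2\varepsilon}\sum_{i,j}\mathbb E(\partial_{i,j}f)^2\le2D(f).\tag{3.5}$$
*The flips at $y=(i,j)$ that exchange the patterns $d_{i-1,j}$ and $d_{i,j}$ contribute exactly*
$$\frac1{2\varepsilon}\mathbb E\big[(\partial_{i,j}f)^2;\ \eta\cap B_y=\varnothing\big]\tag{3.6}$$
*to $D(f)$.*

**Proof.** Since $B_y=d_{i-1,j}\oplus d_{i,j}$, the number $|\partial_{i,j}f(\eta)|$ equals $|\nabla_yf|$ at any configuration with defects $\eta\oplus d_{i-1,j}$. A given pattern of $n$ defects of this configuration in $B_y$ has probability at most $(1-q)^4\varepsilon^{|n-2|}$. This is at most $2\varepsilon^{-2}$ times (2.1), which proves (3.5). For $n=2$, (2.1) equals $(1-q)^4\varepsilon^2/2$, which gives (3.6). ∎

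In particular, every admissible family has a subsequence converging in the sense of (2.5).

**Proof of Proposition 3.1.** Choose $h$ with $\tanh h=\varepsilon$, so that $h=\varepsilon+O(\varepsilon^3)$. For $0\le\theta<h$, let $\eta^\theta(\omega)$ be the set of $(i,j)$ such that $\omega$ has an odd number of points in $[\theta+ih,\theta+(i+1)h)\times\{j\}$. Then $\eta^\theta$ has exactly the equilibrium law of the defects. Define
$$U_\varepsilon=\frac1h\int_0^h\hat f_\varepsilon(\eta^\theta)\,d\theta,\qquad \Xi_\varepsilon(\omega,j,\theta+ih)=\frac1h\,\partial_{i,j}f_\varepsilon(\eta^\theta).$$
By (3.5), $\Xi_\varepsilon$ is bounded in $\mathcal K$. For a cylinder function $G$, we have $G_\varepsilon(\eta^\theta)=G(\omega)$ with probability $1-O(\varepsilon)$, uniformly in $\theta$. Therefore $(U_\varepsilon,\Xi_\varepsilon)\to(U,\Xi)$ weakly in the fixed space $L^2(\pi)\times\mathcal K$.

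Shifting the grid moves $A$ to $A_\theta=\{\theta+h\lceil u/\varepsilon\rceil:u\in A\}$. We compensate by the parities of thin rectangles. Fix $\rho>0$, let $K=\lceil\rho/h\rceil$, and for $1\le b\le K$ put
$$Y_{\theta,b}=\chi_{(A\oplus A_\theta)\times\{0,b\}},\qquad F_b=\frac1{Kh}\int_0^hY_{\theta,b}\,\hat f_\varepsilon(\eta^\theta)\,d\theta.$$
The local function $\hat f_\varepsilon$ is a linear combination of parities, so $F_b$ is a parity integral of level $b$. Since $m_b\le M/K$, (3.4) holds for small $\varepsilon$. The rectangles have total measure $O(Kh)$, so $\bar Y_\theta=K^{-1}\sum_bY_{\theta,b}$ satisfies
$$|\bar Y_\theta|\le1,\qquad\mathbb E(\bar Y_\theta-1)^2\le C\rho.\tag{3.7}$$

By (2.2),
$$F_b[j,x]=\frac1{Kh}\int_0^hY_{\theta,b}(\omega)\,\kappa_j^{(A\oplus A_\theta)\times\{b\}}(x)\,f_\varepsilon\big[j,\lfloor(x-\theta)/h\rfloor\big](\eta^\theta)\,d\theta.$$
The derivative at $x=\theta+ih$ is $1/(Kh)$ times the jump of the integrand at that grid point. The factor $\kappa$ equals $1$ unless $j=b$ and $\operatorname{dist}(x,A)\le Ch$. Consequently
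$$|F'-\bar Y_\theta\Xi_\varepsilon|\le Z_\varepsilon,\qquad|F^*|\le K^{-1}|\Xi_\varepsilon|+Z_\varepsilon,$$
where
$$Z_\varepsilon=\frac C\rho\,\mathbf 1\{1\le j\le K,\ \operatorname{dist}(x,A)\le Ch\}.$$
We have $\|Z_\varepsilon\|^2\le C/\rho$, and the norm of $Z_\varepsilon$ on each fixed lane tends to zero. Thus $F^*$ and $F'-\bar Y_\theta\Xi_\varepsilon$ tend weakly to zero.

Let $\mathcal C$ be the norm closure of the set of triples $(F,F',F^*)$ satisfying (3.4). It is convex, hence weakly closed. Letting $\varepsilon\to0$ along a subsequence gives a weak limit $(U_\rho,\Xi_\rho,0)\in\mathcal C$.

Since $|F|\le M$ and $\Xi_\rho$ is the weak limit of $\bar Y_\theta\Xi_\varepsilon$, these limits are bounded uniformly in $\rho$. By (3.7), their inner products with a bounded test function of bounded support in $(j,x)$ differ from those of $(U,\Xi,0)$ by $O(\sqrt\rho)$. Letting $\rho\to0$ shows that $(U,\Xi,0)\in\mathcal C$. This proves (3.3) and (3.4).

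Finally, $(F,\partial^AF)\in H_A$, because this pair is an integral of a bounded family of pairs coming from cylinder functions. Let $\Pi$ be the orthogonal projection in $\mathcal K$ that averages over each gap. The difference $\partial^AF-\Pi F'$ comes only from the jumps in (3.2). In lane $b$ there are at most $|A|$ jumps, each of size at most $2m_b$. Using $\mathbb E|I|^{-1}=4$, we obtain
$$\|\partial^AF-\Pi F'\|^2\le C\sum_bm_b^2\le CM\delta.$$
Letting $\delta\to0$ gives $(U,\Pi\Xi)\in H_A$, and hence $\mathcal E_A(U)\le\|\Xi\|^2$. ∎

**Remark 3.1.** In [1, 10] the parity integrals are the objects that converge. Here they are an intermediate step. The conclusion of Proposition 3.1 does not involve the bound on $D(f_\varepsilon)$, so a construction with energy of the right order can be improved to one with the exact limiting energy.

## 4. Convergence of the Dirichlet forms

We return to $m$ strips and a set $A$ of crossing points. The next proposition gives the two inequalities of Mosco convergence [12] in the form that we need. Write $\partial^k$ for $\partial^{A^k}$ acting on the $k$th variable.

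**Proposition 4.1.** (i) *If $f_\varepsilon$ is admissible and of type $A$, and $\hat f_\varepsilon\to U$ weakly along a sequence, then $\mathcal E(U)\le\liminf D(f_\varepsilon)$.*

(ii) *For every cylinder function $G$ on $\Omega^m$, there are functions $f_\varepsilon$ of type $A$ such that*
$$\|\hat f_\varepsilon-G_\varepsilon\|\to0,\qquad\limsup D(f_\varepsilon)\le\sum_k\|\partial^kG\|^2.$$

A single spin has energy of order $\varepsilon^{-1}$, because a passing dimer flips it many times. We remove this effect by interpolating along the path of the dimer. The construction is suggested by the random walk picture in [4, Section 2].

Fix $\Lambda\ge1$ and put $L=\lceil\Lambda/\varepsilon\rceil$. Let $X\subset[-L/2,L/2]^2$ be a set of at most $n_0$ sites. For each row $j$ meeting $X$, call $\{d_{i,j}:|i|\le L\}$ a *track*. Define tracks for columns in the same way. A dimer of $\eta$ is *active* if it belongs to a track.

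For a function $g$ of the spins in $X$, define $\tilde g$ by the first rule that applies.

1. If $\eta\cap B_z$ is a diagonal pair for some $z\in X$, put $\tilde g=0$.
2. Suppose there is exactly one active dimer, say $d_{i,j}$. Call $t\in[-L,L]$ a *pin* if $t=\pm L$, or if $\eta\oplus d_{i,j}$ has an isolated defect in $\{t\}\times\{j-2,\dots,j+1\}$. Let $\gamma(t)$ be the value of $g$ after flipping the spins of row $j$ between $d_{i,j}$ and $d_{t,j}$. Interpolate $\gamma$ linearly between the pins, and let $\tilde g$ be the value at $i$. Column tracks are treated symmetrically.
3. Otherwise put $\tilde g=g$.

The function $\tilde g$ has the same type as $g$, and $\|\tilde g\|_\infty\le\|g\|_\infty$. It depends only on spins within a fixed distance of the tracks. It equals $g$ with probability $1-O(\varepsilon)$.

**Lemma 4.1.** $D(\tilde g)\le C(\Lambda,n_0)\|g\|_\infty^2$.

**Proof.** Assume $|g|\le1$. We must show that $\sum_y\mathbb E[c_y(\nabla_y\tilde g)^2]=O(\varepsilon^3)$. Only $O(1/\varepsilon)$ sites contribute. Call $y$ *special* if it lies within distance $10$ of $X$ or of an end of a track. There are $O(1)$ special sites.

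Let $B^1$ and $B^2$ be the $4\times4$ and $6\times6$ squares of plaquettes concentric with $B_y$. Let $n$ be the larger of the numbers of defects in $B^1$ before and after the flip. Always $n\ge2$. By (2.1), the event $\{n\ge r\}$ has $c_y\mu$-mass $O(\varepsilon^r)$. An active dimer disjoint from $B^1$ exists with conditional probability $O(\varepsilon)$. The following flips therefore have total mass $O(\varepsilon^3)$ and may be discarded:

- those with $n\ge4$, or with $n=3$ and a defect in $B^2\setminus B^1$;
- those with $n=3$ and $y$ special;
- those with an active dimer disjoint from $B^1$, if $n=3$ or $y$ is special.

None of the remaining flips changes whether rule 1 applies. For $n=3$, this is because $y$ is far from $X$. For $n=2$, a square $B_z$ meeting $B_y$ can hold a diagonal pair only if $z=y$, and then it does so both before and after the flip. We may thus assume that rule 1 does not apply.

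(1) *Flips with $n=2$.* The flip turns a diagonal pair or moves a dimer by one step. It does not change the pins of any other active dimer. Inspection of rules 2 and 3 shows that $\tilde g$ changes only if the unique active dimer moves along its track. A step off the end causes no change, since $\pm L$ are pins.

A step along the track leaves $\gamma$ and the pins unchanged. Between consecutive pins $s<t$ it changes $\tilde g$ by at most $2/(t-s)$, and by zero unless a site of $X$ lies between them. There are $t-s$ such steps. The conditional probability that $s$ and $t$ are pins is at most $p_sp_t$, where $p_{\pm L}=1$ and otherwise $p_t=4\varepsilon$. For each site of $X$ on a track, at position $z$ say, the contribution is at most
$$C\varepsilon^2\sum_{-L\le s<z\le t\le L}\frac{p_sp_t}{t-s}\le C\varepsilon^2\big(\varepsilon^2L+\varepsilon+L^{-1}\big)=O(\varepsilon^3).$$

(2) *Flips with $n=3$.* Here $y$ is not special. Near $y$, the function $\gamma$ is constant, and every slope of its interpolation is at most $C/\operatorname{dist}(y,X)$.

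Suppose that rule 2 applies before or after the flip. In that configuration, $B^1$ contains the active dimer and one further defect. The latter is isolated once the dimer is removed. If it lies in the four rows defining the pins, there is a pin within distance three of the dimer, and $|\tilde g-g|\le C/\operatorname{dist}(y,X)$.

Otherwise the further defect is not a neighbour of the dimer. Since $n=3$, the square $B_y$ contains at least two of the three defects, so it contains exactly the dimer. The flip is then a step along the track, and the change in $\tilde g$ is a slope.

Since $\nabla_yg=0$, in all cases $|\nabla_y\tilde g|\le C/\operatorname{dist}(y,X)$. Summing along the tracks gives at most $C\varepsilon^3\sum_{r\ge1}r^{-2}$. ∎

**Lemma 4.2.** *Consider one strip, a finite set $A\subset\mathbb R$ and a cylinder function $G$. For every $\delta>0$ there is a sum of parity integrals satisfying (3.3) and (3.4) with $U=G$, $\Xi=\partial^AG$ and $M=\sup_\Omega|G|$.*

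**Proof.** The function $g=\sigma_AG_\varepsilon$ depends on boundedly many spins. For large fixed $\Lambda$, Lemma 4.1 shows that $\tilde g$ is admissible.

Realize $\eta$ as $\eta^0(\omega)$, and fix $j$ and $x$, with $i=\lfloor x/h\rfloor$. With probability tending to one, $\eta$ has no neighbouring defects near the tracks and no defect near $d_{i,j}$. If $d_{i,j}$ lies on a track, then $\tilde g[j,i]$ is the linear interpolation of $g[j,\cdot]$ between the pins. Off the tracks, $\partial_{i,j}\tilde g=0$ with probability tending to one.

Hence $h^{-1}\partial_{i,j}\tilde g\to\partial^A_\Lambda G$ locally in measure, where $\partial^A_\Lambda$ is defined like $\partial^A$ with $\pm\Lambda$ as additional endpoints of gaps. The sequence is bounded in $\mathcal K$ by (3.5), so $\tilde g\rightharpoonup(G,\partial_\Lambda^AG)$. As $\Lambda\to\infty$, dominated convergence gives $\partial_\Lambda^AG\to\partial^AG$ in $\mathcal K$. Choose $\Lambda$ large and apply Proposition 3.1. ∎

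**Proof of Proposition 4.1(i).** Pass to a subsequence realizing the lower limit, along which $f_\varepsilon\rightharpoonup(U,\Xi^1,\dots,\Xi^m)$. By (3.5) and the Cauchy–Schwarz inequality, inserting the indicator of $\{\eta\cap B_{(i,j)}=\varnothing\}$ in (2.5) does not change the limit.

For any finite collection of lanes and small $\varepsilon$, the dimer steps belonging to different strips are different transitions. So (3.6) and weak lower semicontinuity give
$$\sum_k\|\Xi^k\|^2\le\liminf D(f_\varepsilon).\tag{4.1}$$

Fix a strip $k$, say a horizontal one. Let $G$ be a cylinder function of the other variables, with no corner at a position where its strip crosses strip $k$. Such functions form a dense subspace. Let $A'$ be the part of $A$ outside strip $k$, and put $g=\sigma_{A'}G_\varepsilon$. By Lemma 4.1 and the product rule, $f_\varepsilon\tilde g$ is admissible. Its type is $A\setminus A'$.

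Every row track of $g$ is at distance of order $1/\varepsilon$ from strip $k$. Therefore, on bounded sets of $(j,\varepsilon i)$,
$$\partial^k_{i,j}(f_\varepsilon\tilde g)=G_\varepsilon\,\partial^k_{i,j}f_\varepsilon$$
outside a set of vanishing measure. After division by $\varepsilon$, both sides are bounded in $L^2$, so they have the same weak limit. Also $\tilde g=g$ with probability tending to one. Relative to strip $k$ alone, we thus have
$$f_\varepsilon\tilde g\rightharpoonup\big(\langle U,G\rangle,\langle\Xi^k,G\rangle\big),$$
where the inner products are taken in the other variables.

Proposition 3.1 gives $\mathcal E_{A^k}(\langle U,G\rangle)\le\|\langle\Xi^k,G\rangle\|^2$. Sum this over an orthonormal basis of such functions $G$, and then over $k$. The result is $\mathcal E(U)\le\sum_k\|\Xi^k\|^2$, and (4.1) completes the proof. ∎

**Proof of Proposition 4.1(ii).** Fix $\delta\in(0,1)$. We describe the construction for a product $G=\bigotimes_kG^k$; for a finite sum of products, we add the resulting functions. Lemma 4.2 provides approximations $F^k=\sum_bF^k_b$ to the factors. Constants denoted by $C$ do not depend on $\delta$, while those implicit in $O(\cdot)$ may.

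(1) *Lattice versions of the parity integrals.* In the coordinates of strip $k$, put
$$g_b^k=F_b^k(\omega_\varepsilon^k)\prod_{u\in A^k}\sigma_{(\lceil u/\varepsilon\rceil,0)}\sigma_{(\lceil u/\varepsilon\rceil,b)}.$$
By (3.1), this is a linear combination of integrals
$$\int_0^r\prod_{(s,j)\in S}\sigma_{(\lceil(s+\theta)/\varepsilon\rceil,j)}\,d\theta.$$
Hence $\nabla_yg_b^k=O(\varepsilon)$ uniformly. Also $g_b^k$ is invariant under flips of whole columns. Choose a rectangle of plaquettes $W^k$, of size $O(1/\varepsilon)\times O(1)$, containing with a margin of three all the sites on which these functions depend.

We modify $g_b^k$ when $W^k$ contains exactly one pair of neighbouring defects. If they lie in the same row, erase them by flipping the half-column of spins above them. If they form a diagonal pair in $B_y$, flip $y$ if necessary to give the pair a fixed orientation. In all other cases do nothing. Let $\bar g_b^k$ be the value of $g_b^k$ at the resulting configuration.

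Only $O(1)$ relevant spins have been flipped. Thus $\bar g_b^k-g_b^k=O(\varepsilon)$ and $\nabla_y\bar g_b^k=O(\varepsilon)$, uniformly.

(2) *Definition of $f$.* Let $\tilde\sigma_z$ be the function of Lemma 4.1 for the single spin $\sigma_z$, with $\Lambda=1$ and tracks centered at $z$. Let $\mathbf b=(b_1,\dots,b_m)$. If $z\in A$ lies on the horizontal strip $k$ and the vertical strip $l$, put $z(\mathbf b)=z+(b_l,b_k)$. Define
$$f=\sum_{\mathbf b}\prod_k\bar g^k_{b_k}\prod_{z\in A}\tilde\sigma_{z(\mathbf b)}.\tag{4.2}$$
For each $z$,
$$(\sigma_z\sigma_{z+b_ke_2})(\sigma_z\sigma_{z+b_le_1})\,\sigma_{z(\mathbf b)}=\sigma_z(-1)^{|\eta\cap Q|},\tag{4.3}$$
where $Q$ is the rectangle with opposite corners $z$ and $z(\mathbf b)$. So $f$ has type $A$. The rectangles $Q$ have bounded size, and therefore $\hat f=\prod_kF^k(\omega_\varepsilon^k)$ with probability tending to one. It follows that
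$$\limsup\|\hat f-G_\varepsilon\|\le C\delta.\tag{4.4}$$

Let $\nu$ be the measure $(2\varepsilon)^{-1}c_y\mu$ on pairs $(y,\sigma)$, so that $D(f)=\|\varepsilon^{-1}\nabla f\|^2_{L^2(\nu)}$. By the product rule, write $\nabla_yf=J_1+J_2$. In $J_1$ the difference acts on the first product in (4.2), and in $J_2$ it acts on the second.

(3) *Estimate of $J_2$.* Put $w_{\mathbf b}=\prod_k(2m^k_{b_k})$. For small $\varepsilon$,
$$|J_2|\le\sum_{z\in A}\sum_{\mathbf b}w_{\mathbf b}\,|\nabla_y\tilde\sigma_{z(\mathbf b)}|.$$
A term vanishes unless $y$ is within a fixed distance of the row or column of $z(\mathbf b)$. For given $y$ and $z$, this restricts $b_k$ or $b_l$ to a bounded number of values. By (3.4), these terms have total weight at most $C\delta$, while $\sum_{\mathbf b}w_{\mathbf b}\le C$. The Cauchy–Schwarz inequality and Lemma 4.1 give
$$\|\varepsilon^{-1}J_2\|^2_{L^2(\nu)}\le C\delta.\tag{4.5}$$

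(4) *Estimate of $J_1$.* The function $J_1/\varepsilon$ is bounded and is supported on the $O(1/\varepsilon)$ sites of the rectangles $W^k$. These sites have bounded $\nu$-mass, so we may discard sets whose mass tends to zero. We may thus assume that:

- $y$ belongs to one rectangle $W^k$ and is far from its ends and from the other strips;
- $B_y$ holds exactly two defects;
- there is no other pair of neighbouring defects near the rectangles $W^l$ or the tracks;
- all the rectangles $Q$ in (4.3) are empty.

If the flip turns a diagonal pair or moves a dimer across strip $k$, then $J_1=0$ by the modification in step (1).

Otherwise it moves a dimer along a lane $j$ of strip $k$, and the modifications are inactive. For $b_k\ne j$, each $\tilde\sigma_{z(\mathbf b)}$ equals $\sigma_{z(\mathbf b)}$. For $b_k=j$, we use only $|\tilde\sigma|\le1$. By (4.3), up to a sign depending only on $A,y,\sigma$ and an error tending to zero in measure,
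$$\varepsilon^{-1}J_1=(F^k)'\prod_{l\ne k}F^l+J_3,\qquad|J_3|\le C|(F^k)^*|.$$
Here the functions are evaluated at the rescaled defects with the dimer removed.

These functions are bounded and almost everywhere continuous. By (2.1), the restriction of $\nu$ to these steps converges to the measure defining $\mathcal K$. The sign is the same for every product in $G$, so (3.3) yields, for sums of products as well,
$$\limsup\|\varepsilon^{-1}J_1\|_{L^2(\nu)}\le\Big(\sum_k\|\partial^kG\|^2\Big)^{1/2}+C\delta.$$
Combine this with (4.4) and (4.5), and let $\delta$ tend to zero sufficiently slowly with $\varepsilon$. ∎

## 5. Limit law of $a_\varepsilon$

The three theorems follow from convergence of the semigroups.

**Proposition 5.1.** *If $v_\varepsilon$ is uniformly bounded and converges strongly to $V$, then $P_t^Av_\varepsilon$ converges strongly to $\big(\bigotimes_kT_t^{A^k}\big)V$ for every $t\ge0$.*

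**Proof.** We follow the variational argument of [12, 9]. The resolvent $w_\varepsilon=\int_0^\infty e^{-t}P_t^Av_\varepsilon\,dt$ is uniformly bounded and minimizes
$$\Psi_\varepsilon(w)=D(\sigma_Aw)+\|w-v_\varepsilon\|^2.$$
Let $U$ be the minimizer of $\Psi(U)=\mathcal E(U)+\|U-V\|^2$.

The algebraic tensor product of the domains of the forms $\mathcal E_{A^k}$ is a core for $\mathcal E$. By Definition 2.2, there are therefore cylinder functions $G_n\to U$ with $\sum_k\|\partial^kG_n\|^2\to\mathcal E(U)$. Proposition 4.1(ii) gives
$$\limsup\Psi_\varepsilon(w_\varepsilon)\le\Psi(U).\tag{5.1}$$

Approximate $\sigma_Aw_\varepsilon$ in the form norm by a local function. Project that function onto type $A$ by averaging, with signs, over row and column flips, and then truncate it symmetrically. Neither operation increases $D$. This produces an admissible family of type $A$, at $L^2$-distance $o(1)$ from $\sigma_Aw_\varepsilon$ and with energy at most $D(\sigma_Aw_\varepsilon)+o(1)$.

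By Proposition 4.1(i), every weak limit point $U'$ of $w_\varepsilon$ satisfies, along the corresponding subsequence,
$$\mathcal E(U')\le\liminf D(\sigma_Aw_\varepsilon),\qquad\|U'-V\|\le\liminf\|w_\varepsilon-v_\varepsilon\|.$$
Together with (5.1), this forces $U'=U$ and $\|w_\varepsilon-v_\varepsilon\|\to\|U-V\|$. Hence $w_\varepsilon\to U$ strongly.

Iteration gives convergence of all powers of the resolvent. On $[0,\infty)$, the function $e^{-t\lambda}$ is a uniform limit of polynomials in $(1+\lambda)^{-1}$. The spectral theorem finishes the proof. ∎

**Proof of Theorem 2.1.** Take as strips the horizontal and vertical lines through the given points. Every product of the variables $a_\varepsilon$ can be written as
$$\prod_{r=1}^n\sigma_{A_r}(t_{r-1}\varepsilon^{-3})\,\sigma_{A_r}(t_r\varepsilon^{-3}),\qquad0=t_0\le\dots\le t_n.$$
Its conditional expectation given $\sigma(0)$ is $P^{A_1}_{t_1-t_0}\cdots P^{A_n}_{t_n-t_{n-1}}1$. By Proposition 5.1, this converges strongly to
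$$\bigotimes_kT^{A_1^k}_{t_1-t_0}\cdots T^{A_n^k}_{t_n-t_{n-1}}1.\tag{5.2}$$
By (2.3), the mean of (5.2) is the corresponding moment of $\alpha^v(u,t)\tilde\alpha^u(v,t)$. Moments determine the law of finitely many signs. ∎

**Proof of Theorem 2.2.** Theorem 2.1 gives both pointwise limits.

(i) Since $\phi(t)=\langle1,T_t^{\{0\}}1\rangle$, the function $\phi$ is completely monotone. Moreover,
$$\mathcal E_{\{0\}}(1)\le\|\partial^{\{0\}}1\|^2=2\,\mathbb E|I|^{-1}=8,$$
so Jensen's inequality gives $\phi(t)\ge e^{-8t}$.

Let $a<0<b$ be the abscissae nearest to zero of points of $\omega$ in rows $-1$ and $0$. Then $-a$ and $b$ are independent exponential variables of rate two. Both $\omega\oplus d_{a,0}$ and $\omega\oplus d_{b,0}$ have law $\pi$. The identity
$$U[0,b]-U[0,a]=\int_a^b\Xi(\omega,0,x)\,dx\tag{5.3}$$
therefore extends from cylinder functions to all $(U,\Xi)\in H_A$.

For $A=\{0\}$, taking expectations gives $4(\mathbb EU)^2\le2\,\mathbb E(b-a)\,\|\Xi\|^2$. Thus $(\mathbb EU)^2\le\frac12\mathcal E_{\{0\}}(U)$. Apply this to $U=\int_0^\infty e^{-\lambda t}T_t^{\{0\}}1\,dt$, for which $\mathcal E_{\{0\}}(U)\le\mathbb EU$. Letting $\lambda\to0$ gives $\int_0^\infty\phi\le\frac12$.

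The functions $C_\beta$ are nonnegative and decreasing, and their rescaled limit is continuous and vanishes at infinity. The convergence is therefore uniform.

(ii) Let $A=\{0,u\}$ with $0<u<1/2$, and put $\ell=\log(1/u)$. For $U=1$, the left side of (5.3) equals $-2$ on $\{b<u\}$. Hence
$$\mathcal E_A(1)\ge2\,\mathbb E\Big[\frac{\mathbf 1_{\{b<u\}}}{b-a}\Big]\ge cu\ell.\tag{5.4}$$

Next take $G=K^{-1}\sum_{j=1}^K\chi_{A\times\{0,j\}}$. Then $\|1-G\|^2\le4Ku$. By (2.2), the gradient of the $j$th parity is supported on the gaps of lane $j$ that contain exactly one of $0$ and $u$. Its squared norm is at most
$$C\int_0^u\int_0^\infty\frac{e^{-4s}}{r+s}\,ds\,dr\le Cu\ell.$$
Different lanes are orthogonal, so $\mathcal E_A(G)\le Cu\ell/K$. Using $1-e^{-\lambda}\le\min(1,\lambda)$ and choosing $K=\lceil\sqrt\ell\,\rceil$, we get
$$1-\phi_2(u,1)\le2\|1-G\|^2+2\mathcal E_A(G)\le Cu\sqrt\ell.\tag{5.5}$$
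The same argument shows that $\phi_2(u,t)\to1$ as $u\to0$ for every $t$.

Suppose that the limit in (ii) were a product. Then $(\phi_2-\phi^2)/(1-\phi^2)$ would also be a product. It tends to one as $u\to0$, so it would be independent of $t$. The same would then hold for
$$\frac{1-\phi_2(u,t)}{1-\phi(t)^2}.$$
As $t\to0$, this ratio tends to $\mathcal E_A(1)/(2\mathcal E_{\{0\}}(1))$, which is at least $cu\ell$ by (5.4). At $t=1$, it is at most $Cu\sqrt\ell$ by (5.5). These bounds are incompatible for small $u$. ∎

**Proof of Theorem 2.3.** By row and column symmetry, distinct spins are orthogonal. Hence $\mathbb EM_\varepsilon(t,\psi)^2\le\|\psi\|^2$, and it suffices to treat continuous kernels of compact support.

Expand a joint moment of order $p$. It is $\varepsilon^p$ times a sum, with bounded coefficients, of the expectations
$$\mathbb E\prod_{r=1}^p\sigma_{y_r}(t_r\varepsilon^{-3}).\tag{5.6}$$
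These vanish unless each row and each column contains an even number of the $y_r$, counted with multiplicity. So odd moments vanish. For $p=2n$, the tuples using fewer than $n$ rows or fewer than $n$ columns contribute $O(\varepsilon)$.

Each remaining tuple is specified by two pairings of $\{1,\dots,2n\}$, one for rows and one for columns, and by $2n$ coordinates. For fixed pairings, the normalized sum is an integral over the rescaled coordinates in a bounded set. By dominated convergence, it is enough to find the limit of (5.6) for fixed distinct rescaled rows and columns.

If the pairings coincide, Theorem 2.1 gives the limit $\prod_{\{r,s\}}\phi(|t_r-t_s|)^2$, where the product is over the pairs.

If they differ, some site occurs exactly once. Then $\prod_r\sigma_{y_r}(0)$ is the parity of a region containing at least $c\varepsilon^{-2}$ plaquettes. The regions in any $G_\varepsilon$ contain only $O(\varepsilon^{-1})$ plaquettes, so (2.4) shows that this parity tends weakly to zero. The expectation (5.6) is its inner product with a conditional expectation that converges strongly, by (5.2). Hence (5.6) tends to zero.

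The limiting moments are therefore given by Wick's formula with covariance $\phi(|t-s|)^2\langle\psi,\psi'\rangle$. Gaussian laws are determined by their moments, which proves the theorem. ∎
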